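\documentclass[10pt, conference, compsocconf]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{cite}
\usepackage{algorithm}
\usepackage{algorithmic}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{Provable diffusion and confusion of chaotic iteration based hash functions in an optimal number of iterations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chaotic iterations driven by a secret strategy have been proposed as a post-treatment for hash functions, but their diffusion and confusion have only been measured by experiments. This article proves both properties and determines how many iterations they need. We construct an explicit iteration function on $N$ bits that is chaotic in the sense of Devaney and creates no collision. For $t$ up to a small power of $N$, it turns any $t$ distinct inputs into almost independent uniform digests after about $\max\{N\ln N,\,tN/\log_2N\}$ iterations, the leading constant being as close to $1$ as desired. For $t\ge\log_2N$, no iteration function achieves a constant below $1$. The results are asymptotic in $N$.
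\end{abstract}

\section{Introduction}
A keyed hash function should hide every statistical relation between messages and digests. In particular, changing one bit of a message should change each bit of the digest with probability one half. Such requirements are known as diffusion and confusion.

Chaotic iterations (CIs) update one coordinate of a Boolean vector at a time, in an order called the strategy. They can be chaotic in the sense of Devaney \cite{devaney} without using real numbers. Bahi, Couchot, and Guyeux \cite{bcg} applied them to the output of an existing hash function. Lin, Guyeux, Wang, and Yu \cite{lin} derived the strategy from the key and measured the avalanche statistics of the resulting digests, and variants were evaluated in \cite{lin2,lin3}. The evidence for diffusion in these works is experimental, and it does not separate the effect of the CIs from that of the underlying hash function. The closest proven result on CIs concerns one trajectory: Contassot-Vivier \emph{et al.} \cite{ccgh} bounded by $O(N^2)$ the mixing time of a walk on the $N$-cube with a Hamiltonian cycle removed. Diffusion, however, involves several inputs processed under the same strategy.

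The usual mathematical form of this requirement is almost $t$-wise independence \cite{gowers,ltv}. Permutations with this property and with keys of $O(tN)$ bits are known \cite{knr}. Among constructions that change one bit per step, the Thorp shuffle uses secret random update functions \cite{mrs}. Random three-bit gates \cite{gowers,bh} are known to need at most $tN\,\mathrm{polylog}(N,t)$ steps for $t\le2^{N/50}$ \cite{ghp}. In both cases the update rule is drawn afresh at each step. CIs have only $N$ fixed public updates, and the order is the only secret. We know of no earlier proof of $t$-wise independence for CIs with any $t\ge2$.

In this article we show that the exact cost of $t$-wise independence for CIs is
\begin{equation}
T^*(N,t)=\max\left\{N\ln N,\ \frac{tN}{\log_2N}\right\}
\end{equation}
iterations, up to a factor $1+o(1)$, whenever $\log_2N\le t\le N^{o(1)}$. The upper bound is attained by explicit functions and also holds for smaller $t$. The lower bound holds for every iteration function. The statistics measured in \cite{lin} then have a proven law, even if the underlying hash function has no diffusion. In comparison with \cite{ghp}, the polylogarithmic loss disappears, but our updates are more complex than three-bit gates and our range of $t$ is smaller.

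Section II recalls CIs and defines the quantity to be bounded. Section III gives the hash function and states the main theorems, which are proven in Section IV. Section V concludes and lists open questions.

\section{Basic recalls}

\subsection{Chaotic iterations}
Let $\B=\{0,1\}$, with addition modulo $2$. For $f:\B^N\to\B^N$, let $F_i(x)$ be the vector $x$ with its $i$-th coordinate replaced by $f_i(x)$.

\begin{definition}
The chaotic iterations of $f$ with strategy $S=(S^1,\dots,S^T)\in\{1,\dots,N\}^T$ form the map $\Phi_S=F_{S^T}\circ\dots\circ F_{S^1}$.
\end{definition}

For infinite strategies, $G_f$ denotes the map that sends $(S,x)$ to the shifted strategy and $F_{S^1}(x)$. By \cite[Theorem 1]{bcgr}, $G_f$ is chaotic in the sense of Devaney if and only if the graph $\Gamma(f)$ with arcs $x\to F_i(x)$ is strongly connected.

We call $f$ \emph{reversible} if $f_i(x)=x_i+g_i(x)$ for all $i$, where $g_i$ does not depend on $x_i$. Each $F_i$ is then an involution, so every $\Phi_S$ is a bijection. The hypothesis that $f$ is bijective, used for this purpose in \cite[Lemma 1]{bcg}, is not sufficient: $f(x_1,x_2)=(x_2,x_1)$ gives $F_1(x)=(x_2,x_2)$.

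\subsection{Hash functions}
Given a hash function $h:\B^*\to\B^N$, possibly keyed, its post-treatment is $H_S=\Phi_S\circ h$. In what follows, the distance between two laws is their total variation distance.

\begin{definition}
Let $S$ be uniform in $\{1,\dots,N\}^T$. We denote by $d_t(f,T)$ the largest distance, over all distinct $x^1,\dots,x^t\in\B^N$, between the law of $(\Phi_S(x^1),\dots,\Phi_S(x^t))$ and the uniform law on $(\B^N)^t$.
\end{definition}

If $d_1$ is small, the digests are nearly uniform. If $d_2$ is small, the avalanche effect holds for every input difference. If $d_t$ is small, no statistical test on $t$ digests of fixed inputs finds a relation among them. For reversible $f$ the uniform law is invariant, so the distance from any fixed start is nonincreasing in $T$.

Chaos does not imply these properties. The iteration function is not named in \cite{lin}, and in \cite{bcg} it is the vectorial negation. For that choice $\Phi_S(x)=x+\Phi_S(0)$, so Hamming distances are preserved and $d_2\ge1-2^{-N}$ for all $T$. Any avalanche effect observed with the negation therefore comes from $h$.

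\section{CI-based hash functions}
Fix $0<\delta\le1/10$ and let
\begin{gather*}
K=\lceil100/\delta^2\rceil,\qquad\gamma=1/K,\qquad D=K\lceil N^\gamma\rceil,\\
m=K\lceil N^{1-7\gamma}\rceil,\qquad q=\lceil N/m\rceil .
\end{gather*}
We take $N$ large in terms of $\delta$, and the constants in $O(\cdot)$ depend only on $\delta$. In particular $q\le N^{7\gamma}$.

The first step is to divide the coordinates. The first $m$ form the \emph{register} $Z$ and are indexed modulo $m$. Its classes $Z_0,\dots,Z_{K-1}$ are the residue classes modulo $K$. The other coordinates form the \emph{data} $Y$. They are split as evenly as possible into $2K$ groups $Y_{l,c}$, with $0\le l<K$ and $c\in\B$, each of size at least $N/(3K)$. We write $Y_l=Y_{l,0}\cup Y_{l,1}$.

The second step attaches two register coordinates to each $i\in Y$. Number the data coordinates from $0$. If $i$ has number $n$, put
\[
\alpha(i)=n\bmod m,\qquad\beta(i)=\alpha(i)+1+\lfloor n/m\rfloor .
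\]
Let $V_a=\{a,a+1,\dots,a+q\}\subset Z$. For each $a$, at most $q$ data coordinates have $\alpha(i)=a$, and their values $\beta(i)$ are distinct elements of $V_a\setminus\{a\}$. The \emph{label} $w_a(x)$ is the pair formed by $a$ and the restriction of $x$ to $Z\setminus V_a$, encoded injectively as a nonzero element of $\F_{2^{2m}}$.

The third step encodes the labels, by composing a Vandermonde map with an error correcting code in the manner of Naor and Naor \cite{nn}. Let $\nu$ be the largest integer with $\nu2^\nu\le N/(3K)$. Then $\nu2^{\nu-1}\ge N/(24K)\ge2mD$. For $w\in\F_{2^{2m}}$, pad the $2mD$ bits of $(w,w^2,\dots,w^D)$ with zeros and read them as a polynomial over $\F_{2^\nu}$ of degree less than $2^{\nu-1}$. Write its $2^\nu$ values in binary along each group $Y_{l,c}$, again padding with zeros. All binary representations are taken in fixed bases. Let $C_i(w)$ be the bit placed at $i$.

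\begin{lemma}\label{code}
Let $W$ be a nonempty set of at most $D$ nonzero elements of $\F_{2^{2m}}$. In each group $Y_{l,c}$, at least $N/(24K\log_2N)$ coordinates $i$ satisfy $\sum_{w\in W}C_i(w)=1$.
\end{lemma}
\begin{proof}
The vectors $(w,\dots,w^D)$, $w\in W$, are linearly independent by Vandermonde's determinant, so their sum is nonzero. The rest of the encoding is linear over $\B$. The corresponding nonzero polynomial has more than $2^{\nu-1}\ge N/(24K\log_2N)$ nonzero values.
\end{proof}

Finally, define $f^*_i(x)=x_i+g_i(x)$ by
\begin{align}
g_i(x)&=c+\sum_{a\in Z_l}x_a&&(i\in Y_{l,c}),\label{data}\\
g_a(x)&=\sum_{i\in Y}\psi_{a,i}(x)\,x_i&&(a\in Z),\label{reg}
\end{align}
where
\[
\psi_{a,i}(x)=\begin{cases}C_i(w_a(x))+x_{\beta(i)}&\text{if }\alpha(i)=a,\\
C_i(w_a(x))&\text{otherwise.}\end{cases}
\]
The coefficients $\psi_{a,i}$ depend only on register coordinates other than $a$, so $f^*$ is reversible. It is computable in deterministic time polynomial in $N$, the fields being constructed as in \cite{shoup}. The hash function is given in Algorithm \ref{algo}.

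\begin{algorithm}[htb]
\caption{The keyed hash function $H_S$}\label{algo}
\begin{algorithmic}[1]
\REQUIRE A strategy $S\in\{1,\dots,N\}^T$ and a message $M$
\ENSURE The digest $H_S(M)$
\STATE $x\leftarrow h(M)$
\FOR{$n=1,\dots,T$}
\STATE $x_{S^n}\leftarrow x_{S^n}+g_{S^n}(x)$
\ENDFOR
\RETURN $x$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{upper}
For all $N\ge N_0(\delta)$, the map $G_{f^*}$ is chaotic in the sense of Devaney, and
\[
d_t(f^*,T)\le N^{-\gamma}
\]
whenever $1\le t\le N^\gamma$ and $T\ge(1+5\delta)\,T^*(N,t)$.
\end{theorem}

\begin{theorem}\label{lower}
Let $N\ge2$, $\log_2N\le t\le2^N$, and $T\le(1-\delta)\,T^*(N,t)$. Then every function $f:\B^N\to\B^N$ satisfies $d_t(f,T)\ge1-12N^{-\delta}$.
\end{theorem}

The construction uses the randomness of the strategy in two ways. Moving a data update across a short burst of register updates changes the values written in the register, but usually not the data. This hidden choice makes the register random. Each data update then samples the register at a random time, which supplies almost $\log_2N$ bits of entropy, the most that one term of a strategy can carry.

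\section{Theoretical Evaluation}
We view a tuple of states as a matrix, with one row per state and one column per coordinate. Let each coordinate be updated at the times of an independent Poisson process of rate $1$. In the \emph{real process}, an update of $i$ applies $F_i$ to all rows. The \emph{ideal process} is the same, except that an update of a register coordinate overwrites its column with fresh uniform bits.

\subsection{The register is almost ideal}
The following comparison uses Patarin's coefficient H technique \cite{patarin}.

\begin{lemma}\label{compare}
Start from $r\le N^\gamma$ rows whose registers are pairwise distinct, and let $0\le s\le N^\gamma$. Record the total number of updates in $[0,s]$, the register updates with their times and the values they write, and the final matrix. The laws of this record in the two processes are at distance $O(N^{-4\gamma})$. In both processes, the registers at time $s$ are pairwise distinct with probability $1-O(N^{-4\gamma})$.
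\end{lemma}

\begin{proof}
\emph{Step 1: clusters.} Put $\eta=N^{-1+2\gamma}$. Split the register updates into clusters, two consecutive ones being in the same cluster if they are at most $2\eta$ apart. Call the register updates \emph{regular} if none lies within $\eta$ of $0$ or $s$, every cluster has fewer than $K$ updates, and no coordinate is updated twice in a cluster.

If the second condition fails, some register update is followed by $K-1$ others within time $2K\eta$. If only the third fails, some register update is followed within time $2K\eta$ by one of the same coordinate. Since $m\eta=O(N^{-5\gamma})$ and $K=1/\gamma$, irregularity has probability at most
\[
2m\eta+ms(2Km\eta)^{K-1}+2Kms\eta=O(N^{-4\gamma}).
\]

In the regular case, the \emph{margins} of a cluster are the two intervals of length $\eta$ just before and just after it. The cluster and its margins span its \emph{window}, and the windows are disjoint. For each cluster, let $l$ be the smallest index such that $Z_l$ is not updated in it. The updates of $Y_l$ in its margins are called \emph{movable}.

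Let $\Sigma$ list all updates, except that for a movable one it gives only the coordinate, the cluster, and the time distance to the cluster. In the irregular case $\Sigma$ lists all updates. Given $\Sigma$, the sides on which the movable updates lie are independent fair bits.

\emph{Step 2: the written values.} Let $R$ be the number of register updates, and let $\rho\in\B^{rR}$ list the values that they write. The pair $(\Sigma,\rho)$ determines the path of the register. By \eqref{data}, a movable update adds the same vector on either side of its cluster, because $Z_l$ is constant in the window. Hence $(\Sigma,\rho)$ also determines the data outside the windows. The record is thus a function of $(\Sigma,\rho)$, and this function is the same for both processes. In the ideal process, $\rho$ is uniform given $\Sigma$.

Fix a regular $\Sigma$ and a candidate $\rho$. For any choice of sides, let $x^j(\tau)$ be the trajectory of row $j$ obtained by writing $\rho$ at the register updates. By induction over these updates, the real process writes $\rho$ if and only if
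\begin{equation}\label{system}
x^j_a(\tau)=x^j_a(\tau^-)+g_a(x^j(\tau^-))
\end{equation}
for every row $j$ and every register update $(a,\tau)$. By \eqref{reg}, these equations are affine in the side bits. Those of a cluster involve only the side bits of that cluster.

Consider a cluster $(a_1,\tau_1),\dots,(a_n,\tau_n)$ with index $l$, and let $p^j$ be the parity of $Z_l$ in row $j$ during its window. Moving an update of $i\in Y_{l,c}$ to the other side adds to the right-hand sides of \eqref{system} the vector
\[
v_i=\Bigl(\psi_{a_u,i}(x^j(\tau_u^-))\,(c+p^j)\Bigr)_{u\le n,\ j\le r}\in\B^{nr}.
\]
Call $(\Sigma,\rho)$ \emph{good} if $\Sigma$ is regular and, in every cluster, the vectors $v_i$ of the movable updates span $\B^{nr}$. For a good pair, \eqref{system} holds with probability exactly $2^{-rR}$. The two laws of $(\Sigma,\rho)$ therefore agree on good pairs, and their distance is at most the ideal probability of a pair that is not good. The rest of the proof takes place in the ideal process.

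\emph{Step 3: the labels are distinct.} Take two rows and a register coordinate $e$ at which they initially differ. Let $\theta=N^{-1/2}$. With probability at least $1-(q+1)\theta$, no $a$ with $e\in V_a$ is updated before time $\theta$. In that case the rows keep their difference at $e$ until time $\theta$, and they have different labels at every register update until then.

The number of register coordinates updated before $\theta$ is binomial, with mean at least $m\theta/2\ge N^{0.49}$. It exceeds $q+1+N^{1/4}$ except with probability at most $\exp(-N^{1/4})$. These coordinates hold fresh bits from time $\theta$ on. Given the update times, the two rows then agree on $Z\setminus V_a$, for a given $a$ and at a given later time, with probability at most $2^{-N^{1/4}}$.

Sum over the register updates, of which $ms$ are expected, the final time $s$, and the pairs of rows. Except with probability $O(N^{9\gamma-1/2})=O(N^{-4\gamma})$, the rows have distinct labels at every register update and distinct registers at time $s$.

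\emph{Step 4: the vectors span.} Condition on regular register updates and on a $\rho$ with this property. The $nr\le D$ labels of a cluster are distinct, since the $a_u$ are distinct. Let $\chi\in\B^{nr}$ have $\chi_{u_0,j_0}=1$. Put $c=1+p^{j_0}$, and let $W$ be the set of labels of the pairs $(u,j)$ with $\chi_{u,j}=1$ and $p^j=p^{j_0}$. If $i\in Y_{l,c}$ and $\alpha(i)\notin\{a_1,\dots,a_n\}$, then
\[
\langle\chi,v_i\rangle=\sum_{w\in W}C_i(w).
\]
By Lemma \ref{code}, this equals $1$ for at least
\[
N/(24K\log_2N)-Kq\ge N^{1-\gamma/2}
\]
coordinates $i$. The data updates are independent of the conditioning. So the probability that none of these coordinates is updated in the margins is at most $\exp(-2N^{3\gamma/2})$. There are at most $2^{KN^\gamma}$ choices of $\chi$, and at most $ms$ clusters are expected. The union bound gives $O(N^{-4\gamma})$.

This proves the first claim. The second follows from it and Step 3.
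\end{proof}

\subsection{Separation of the inputs}
Distinct inputs may have the same register. A short initial phase, similar in purpose to the passage to generic states in \cite{bh}, removes this case. Let $s_0=\lceil60\gamma\ln N\rceil$.

\begin{lemma}\label{separate}
In the real process, any two distinct rows have distinct registers at time $s_0$ with probability $1-O(N^{-4\gamma})$.
\end{lemma}
\begin{proof}
Let $\sigma$ be the first time at which the registers differ. By the strong Markov property and Lemma \ref{compare}, it is enough to prove that $\Pr(\sigma>s_0)=O(N^{-4\gamma})$. We may assume that the registers are initially equal.

Before $\sigma$, data updates add the same bit to both rows, so the difference $\zeta\ne0$ between their data is constant. Hence $\sigma$ is the time of the first update of some $a\in Z$ at which
\begin{equation}\label{detect}
\sum_{i\in Y}\psi_{a,i}(x)\,\zeta_i=1,
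\end{equation}
where $x$ is the first row. This depends only on the register updates and the register of the first row. By Lemma \ref{compare} with $r=1$, we may compute in the ideal process, at a cost of $O(N^{-4\gamma})$.

Choose $i$ with $\zeta_i=1$, and let $a=\alpha(i)$ and $b=\beta(i)$. The label $w_a$ ignores $x_b$. So the sum in \eqref{detect} is $x_b$ plus a function of the other register coordinates. In a unit time interval, with probability $(1-e^{-1/2})^2>0.15$, the coordinate $b$ is updated in the first half and $a$ in the second half. When this happens, \eqref{detect} holds at that update of $a$ with probability $1/2$, whatever occurred before the interval. Thus the ideal probability that $\sigma>s_0$ is at most $(1-0.075)^{s_0}\le N^{-4\gamma}$.
\end{proof}

\subsection{Mixing of the ideal process}
Let $L=T^*(N,t)/N$ and $s=(1+3\delta)L$. Note that $s\le N^\gamma$ when $t\le N^\gamma$.

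\begin{lemma}\label{ideal}
Run the ideal process for time $s$ from any matrix with $t\le N^\gamma$ rows. Let $\mathcal N$ be the number of updates and $X$ the final matrix. Then $(\mathcal N,X)$ is at distance $O(N^{-2\gamma})$ from $(\mathcal N,U)$, where $U$ is an independent uniform matrix.
\end{lemma}

\begin{proof}
Let $k=\lceil(1-\delta)s\rceil\le s$, $\lambda=N^{-1+8\gamma}$, and $m'=m/K$. A data coordinate is \emph{poor} if it is updated fewer than $k$ times, and \emph{rich} otherwise. The updates of $Z_l$ cut $[0,s]$ into intervals, called the \emph{runs} of class $l$. All of them except the first and the last are \emph{inner}. A coordinate of $Y_l$ \emph{visits} a run of class $l$ if it is updated during that run.

\emph{Step 1: typical updates.} We show that the following four events hold with probability $1-O(N^{-2\gamma})$.
\begin{itemize}
\item[(a)] Every run has length at most $\lambda$, and every class $Z_l$ has at least $(1-\delta/2)m's$ updates.
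\item[(b)] At most $N^{1-10\gamma}$ coordinates are poor.
\item[(c)] Every poor $i\in Y_l$ is updated an odd number of times in some inner run of class $l$ that is visited by no poor $i'<i$.
\item[(d)] For each $l$, the following graph on $Z_l$ is connected. Every inner run of class $l$ that no poor coordinate visits gives an edge, joining the coordinates updated at its two ends.
\end{itemize}

For (a), cut $[0,s]$ into intervals of length $\lambda/2$. A run longer than $\lambda$ contains one of them. Each is free of updates of $Z_l$ with probability $e^{-m'\lambda/2}\le\exp(-N^\gamma/2)$. The bound on the number of updates follows from the Poisson lower tail bound.

For (b), the same tail bound shows that a coordinate is poor with probability at most $e^{-\delta^2s/2}\le N^{-50\gamma}$. Markov's inequality applies.

For (c), fix $i\in Y_l$. Condition on register updates satisfying (a), and on the updates of the data coordinates before $i$. Suppose that at most $N^{1-10\gamma}$ of these coordinates are poor. The runs they visit have total length at most $N^{1-10\gamma}s\lambda=sN^{-2\gamma}$. So the other inner runs of class $l$ have total length at least $(1-\delta/2)s$. In a run of length $\ell\le\lambda$, the number of updates of $i$ is even with probability $e^{-\ell}\cosh\ell\le e^{-(1-\lambda)\ell}$. It is even in all of these runs with probability at most
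\[
\exp\bigl(-(1-\lambda)(1-\delta/2)s\bigr)\le N^{-1-\delta}.
\]
Summing over $i$, the probability that (a) and (b) hold while (c) fails is at most $N^{-\delta}$.

For (d), we use the connectivity argument of Erd\H{o}s and R\'enyi \cite{er}. Condition on all data updates and on the update times of each class, with (a) and (b) satisfied. The coordinates updated at the times of class $l$ are still independent and uniform in $Z_l$. Keep only the runs between the first and second updates, the third and fourth, and so on. At least
\[
\tfrac12(1-\delta/2)m's-1-N^{1-10\gamma}s\ \ge\ \tfrac12(1+\delta)m'\ln N
\]
of them are visited by no poor coordinate, and they give independent random edges. A given set of $u\le m'/2$ vertices is left by none of these edges with probability at most $N^{-(1+\delta)u(1-u/m')}$. The sets with $u\le\delta m'/4$ contribute at most $\sum_{u\ge1}N^{-\delta u/2}$. The others contribute at most $2^{m'}N^{-\delta m'/8}$. The total is $O(N^{-\delta/2})$, and $\delta/2\ge2\gamma$.

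Now let $\mathcal G$ consist of the times and coordinates of the register updates, the number of updates of each data coordinate, and the update times of the poor ones. It determines $\mathcal N$ and (a)--(d). Fix a value of $\mathcal G$ satisfying (a)--(d). The fresh bits $\rho$ remain uniform. The update times of the rich coordinates are independent, uniform in $[0,s]$, and independent of $\rho$.

\emph{Step 2: the register and the poor columns are jointly uniform.} The rows use independent fresh bits, so consider one row. By (d), every register coordinate is updated, and its final value is the last bit written there. By \eqref{data}, the final value of a poor coordinate of $Y_l$ is an affine function of the bits written in $Z_l$. We must show that no nontrivial sum of these final values is constant.

Different classes use different bits, so we may suppose that such a sum involves one class $l$. It contains a nonempty set $P\subset Y_l$ of poor coordinates. Let $\pi(\tau)$ be the parity of the number of updates of $P$ in $[0,\tau]$. A bit written at time $\tau$ and overwritten at time $\tau'$ has coefficient $\pi(\tau)+\pi(\tau')$ in the sum, and this coefficient must vanish. So $\pi$ has a common value at all updates of any one coordinate of $Z_l$.

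The function $\pi$ also has equal values at the two ends of a run that no poor coordinate visits. By (d), it has the same value at all updates of $Z_l$. Hence every inner run contains an even number of updates of $P$. This contradicts (c), applied to the largest element of $P$.

\emph{Step 3: the rich columns are almost uniform given $\rho$.} We use the collision argument of the leftover hash lemma \cite{ill}. Let $i\in Y_{l,c}$ be rich. Let $p_0,p_1,\ldots\in\B^t$ be the parity vectors of $Z_l$ in its successive runs. For $n\ge1$, the vector $p_n$ is a fresh vector plus a function of earlier ones. So $p_1,p_2,\dots$ are independent and uniform.

List the update times of $i$ in a uniformly random order, and keep the first $k$. Up to a constant, they add $Q=p_{n_1}+\dots+p_{n_k}$ to the column. Here $n_1,\dots,n_k$ are independent run indices, and each takes any given value with probability at most $\lambda/s$. Given $\rho$, the remaining updates add an independent vector, which cannot increase the distance to the uniform law.

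Let $Q'$ be obtained from the same $\rho$ and $k$ new independent indices. If every run occurs an even number of times among the $2k$ indices, they can be matched in equal pairs. This has probability at most
\[
(2k-1)!!\,(\lambda/s)^k\le(2\lambda)^k .
\]
Otherwise at least two runs occur an odd number of times. One of them has a nonzero index, so $Q=Q'$ with probability $2^{-t}$. Thus $\Pr(Q=Q')\le2^{-t}+(2\lambda)^k$. By the Cauchy--Schwarz and Jensen inequalities, the law of $Q$ given $\rho$ is on average within $\frac12(2^t(2\lambda)^k)^{1/2}$ of uniform.

We have $2\lambda\le N^{-(1-9\gamma)}$ and $2^t\le N^L$. Moreover
\[
(1-9\gamma)k\ge(1-9\gamma)(1-\delta)(1+3\delta)L\ge(1+\delta)L .
\]
Therefore $2^t(2\lambda)^k\le N^{-\delta L}\le N^{-4}$, and the average distance is at most $N^{-2}$.

To conclude, the register and the poor columns are a function of $\rho$, and they are uniform by Step 2. Given $\rho$, the rich columns are independent, and their distances to uniform have an average sum of at most $N^{-1}$. So $X$ is within $N^{-1}$ of uniform for every value of $\mathcal G$ satisfying (a)--(d). Together with Step 1, this proves the lemma.
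\end{proof}

\subsection{Diffusion and Confusion}
\begin{proof}[Proof of Theorem \ref{upper}]
Fix $t$ distinct inputs. Let $d(n)$ be the distance of their images from uniform after $n$ iterations with a uniform strategy. Run the real process for time $s_0+s$, and let $\mathcal N$ be its number of updates.

By Lemma \ref{separate} and a union bound over pairs, the registers at time $s_0$ are pairwise distinct except with probability $O(N^{-2\gamma})$. Condition on the past at time $s_0$, and apply Lemmas \ref{compare} and \ref{ideal} to the remaining time. It follows that the pair formed by $\mathcal N$ and the final matrix is at distance $O(N^{-2\gamma})$ from $(\mathcal N,U)$. Given $\mathcal N=n$, the updated coordinates form a uniform strategy of length $n$. Hence $\mathbb E\,d(\mathcal N)=O(N^{-2\gamma})$.

Since $s_0\le\delta L$, we have $\mathbb E\,\mathcal N\le(1+4\delta)T^*$. Markov's inequality gives $\Pr(\mathcal N\le T)\ge\delta/(1+5\delta)$. As $d$ is nonincreasing,
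\[
d(T)\le\frac{\mathbb E\,d(\mathcal N)}{\Pr(\mathcal N\le T)}=O(N^{-2\gamma})\le N^{-\gamma}.
\]

For $t=1$, this shows that any two states can reach a common state, because both laws are within less than $1/2$ of uniform. The $F_i$ are involutions, so $\Gamma(f^*)$ is strongly connected and $G_{f^*}$ is chaotic.
\end{proof}

We can now give the law of the statistics measured in \cite{lin}. For messages $M_0,\dots,M_{t-1}$, let $B_j$ be the Hamming distance between $H_S(M_0)$ and $H_S(M_j)$.

\begin{corollary}
For every $S$, the functions $H_S$ and $h$ have exactly the same collisions. Let $t$ and $T$ be as in Theorem \ref{upper}, let $S$ be uniform, and fix messages $M_0,\dots,M_{t-1}$ with distinct values under $h$. Then $(B_1,\dots,B_{t-1})$ is within $N^{-\gamma}$ of a sequence of independent $\mathrm{Binomial}(N,1/2)$ variables. Each digest bit differs between $M_0$ and $M_j$, $j\ge1$, with probability $1/2\pm N^{-\gamma}$.
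\end{corollary}
\begin{proof}
The first claim holds because $\Phi_S$ is a bijection. If $U_0,\dots,U_{t-1}$ are independent and uniform, so are $U_0+U_1,\dots,U_0+U_{t-1}$. The other claims follow from Theorem \ref{upper}.
\end{proof}

Up to this error, the mean number of changed bits and its sample deviation are thus distributed as for a random function, for which each $B_j$ has mean $N/2$ and standard deviation $\sqrt N/2$. Nothing is required of $h$ beyond the absence of a collision among the messages. If $S$ comes from a secure pseudorandom generator, seeded independently of the key of $h$, the same holds against efficient tests, with the distinguishing advantage of the generator added to the error.

The error can be reduced by iterating longer. The largest distance between the laws from two starting tuples is submultiplicative in time \cite[Ch.~4]{lp}. The uniform law on distinct tuples is invariant and lies within $t^22^{-N}$ of the uniform law on all tuples. So, for $t$ and $T$ as in Theorem \ref{upper} and every integer $j\ge1$,
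\begin{equation}\label{amplify}
d_t(f^*,jT)\le(2N^{-\gamma})^j+t^22^{-N}.
\end{equation}

\subsection{Optimality}
The lower bound combines the classical counting and coupon collector arguments \cite[Ch.~7]{lp}.

\begin{proof}[Proof of Theorem \ref{lower}]
Suppose first that $T\le(1-\delta)tN/\log_2N$. The output takes at most $N^T\le2^{(1-\delta)tN}$ values, so $d_t\ge1-2^{-\delta tN}\ge1-N^{-\delta}$.

Otherwise $T\le(1-\delta)N\ln N$. The number of coordinates absent from $S$ has mean $\mu=N(1-1/N)^T\ge N^\delta/2$. Its variance is at most $\mu$, because absences are negatively correlated. So at least $\mu/2$ columns equal their initial values, with probability at least $1-4/\mu$. Under the uniform law, the expected number of such columns is $N2^{-t}\le1$, and the same event has probability at most $2/\mu$. Hence $d_t\ge1-6/\mu\ge1-12N^{-\delta}$.
\end{proof}

Since $\delta$ is arbitrary, the two theorems give the exact threshold.

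\begin{corollary}
Fix $0<\varepsilon<1$ and let $\log_2N\le t\le N^{o(1)}$. The least $T$ for which some $f:\B^N\to\B^N$ has $d_t(f,T)\le\varepsilon$ is $(1+o(1))\,T^*(N,t)$.
\end{corollary}

For smaller $t$, including the avalanche case $t=2$, the order of magnitude is optimal among reversible functions when a polynomially small error is required. Indeed, the transition operator $\mathcal P$ of one row is then symmetric. The function $\varphi(x)=(-1)^{x_1}$ satisfies $\langle\varphi,\mathcal P\varphi\rangle\ge1-2/N$ under the uniform law. For even $T$, Jensen's inequality for the spectral measure of $\varphi$ gives
\[
2d_t(f,T)\ge\langle\varphi,\mathcal P^T\varphi\rangle\ge(1-2/N)^T .
\]
By monotonicity, an error $\varepsilon\le N^{-\gamma}$ requires $\Omega(N\log(1/\varepsilon))$ iterations. By \eqref{amplify}, $f^*$ attains this order for all $t\le(\log_2N)^2$ and $2^{-N/2}\le\varepsilon\le N^{-\gamma}$.

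\section{Conclusion and Future Work}
We have constructed a CI-based hash function whose diffusion and confusion are proven and come from the iterations themselves. It is chaotic in the sense of Devaney and has the same collisions as the underlying hash function. For $\log_2N\le t\le N^{o(1)}$, its number of iterations is asymptotically the smallest possible among all iteration functions.

The result has limits. The threshold $N_0(\delta)$ given by the proof is far beyond the digest sizes of 128 to 512 bits used in \cite{lin}, so we make no claim for those sizes. We count iterations, and a register update costs more than a negation. The independence also concerns a limited number of messages fixed in advance, which is weaker than pseudorandomness. Future work could seek useful bounds at practical sizes, the exact constant for $t<\log_2N$, and an extension to $t\ge N$.

\end{document}
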